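\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Co}{\mathrm{Co}}

\title{Welschinger invariants and unlinking modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shende and Zhang identified Welschinger's disk invariant of a Lagrangian rational homology 3-sphere with the leading coefficient of a count of curves of all genera, weighted by Conway polynomials. We give a simpler proof, from the same analytic foundations. Crossing changes cannot always split off a component of a link in a rational homology sphere, but they can make its linking numbers vanish modulo any large prime, and this is enough.
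\end{abstract}

\maketitle
\thispagestyle{empty}

Holomorphic curves with Lagrangian boundary can appear and disappear as the almost complex structure varies, so an invariant count needs correction terms. In a symplectic 6-manifold the boundary of a curve is a link, and the corrections can be taken from knot theory. Welschinger \cite{W} weighted unions of disks by a polynomial in the linking numbers of their boundaries; Chen \cite{Chen} compared the result with the counts defined by bounding cochains. Ekholm and Shende \cite{SOB,ghost,bare} weighted curves of any genus by classes in the HOMFLYPT skein. Recently, Shende and Zhang \cite{SZ} connected the two approaches. Given a boundary constraint, they defined a count in the Conway skein, and showed that for a rational homology sphere its leading term is Welschinger's invariant.

Their comparison rests on a formula for the first coefficient of the Conway polynomial, which for links in $S^3$ is due to Hosokawa, Hartley, and Hoste \cite{Hosokawa,Hartley,Hoste}. In that case \cite{SZ} gives a quick induction: change crossings until a component splits off. Fractional linking numbers obstruct this in other rational homology spheres. There, \cite{SZ} follows Buryak \cite{Buryak} and proves a stronger statement in many variables, using the Torres restriction formula. The methods compare as follows:

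\vspace{2mm}
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
method & $S^3$ & rational homology spheres \\
\hline\hline
multivariable Torres formula & \cite{Buryak} & \cite[Lemma 2]{SZ} \\
\hline
crossing changes & \cite[Lemma 1]{SZ} & this note \\
\hline
\end{tabular}
\end{center}
\vspace{2mm}

Here we observe that the obstruction disappears modulo a prime. For example, crossing changes cannot turn a linking number $1/2$ into $0$, but they can turn it into $p/2$ for any odd $p$. The quick induction then proves the formula modulo almost every prime, and hence exactly. We need neither the Torres formula nor a multivariable version of the statement, and we never evaluate a determinant or its sign.

\vspace{2mm}

Let us first fix the counting problem. Links are oriented and nonempty. A \emph{skein triple} $K^+,K^-,K^0$ consists of links which agree outside a ball, and inside it have a positive crossing, a negative crossing, and the oriented smoothing. The Conway skein $\Co(M)$ of an oriented 3-manifold is the $\Z[z]$-module spanned by isotopy classes of unframed links, modulo
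\begin{equation}\label{skein}
[K^+]-[K^-]=z[K^0].
\end{equation}
Applying this to a curl in a link $K$ shows that, for a split unknot $\bigcirc$,
\begin{equation}\label{split}
z[K\sqcup\bigcirc]=0.
\end{equation}
To form $\widehat{\Co}(M)$, we tensor with $\Q$, complete $z$-adically, and invert $z$.

Let $X$ be a symplectic 6-manifold and $L\subset X$ an oriented spin Lagrangian. The symbol $\mathbf d$ stands for a class $d\in H_2(X,L)$, interior constraints $\xi_1,\dots,\xi_k$, and boundary constraints $\lambda_1,\dots,\lambda_m$, represented by cycles in $X$ and $L$ respectively.\footnote{The cycles $\xi_i$, and homologies between them, are understood to avoid $L$, so that interior marked points stay off the boundary; compare \cite{Chen}. This is not spelled out in \cite{SZ}, but invariance requires it already for disks: a small 2-sphere linking $L$ bounds in $X$, yet imposes the same condition as a point of $L$. Corollary \ref{comparison} is proved curve by curve and does not depend on this convention.} \emph{We always assume $m\ge1$.} Boundary marked points are allowed to pass through one another. Writing $\mu$ for the Maslov index, the expected dimension of the space of constrained curves is
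\begin{equation}\label{dimension}
\mu(d)+\sum_i(2-\operatorname{codim}_X\xi_i)+\sum_j(1-\operatorname{codim}_L\lambda_j),
\end{equation}
whatever the topology of the domain. We assume it is zero.

Choose an almost complex structure $J$ and a perturbation as in \cite{bare}. By a \emph{curve} we mean a possibly disconnected solution $u$ which meets the constraints and is bare, i.e.\ has no component of zero symplectic area. It has a weight $|u|\in\Q$, and its domain has Euler characteristic $\chi(u)$. We call it \emph{open} if every component has boundary. We write $\mathcal M^{open}$ for the set of open curves, and $\mathcal M^{disk}$ for the subset of unions of disks.

We use the following properties of the Ekholm--Shende construction (see \cite[Thm.~1.1]{bare} and the proof of \cite[Thm.~6.3]{SOB}). For generic data there are finitely many curves of each Euler characteristic, and they are embedded. Any two generic choices are joined by a path along which $\chi$ is bounded above and no degeneration of negative expected dimension occurs. Along this path, the weighted sum of the isotopy classes $\partial u$ in each Euler characteristic changes only at finitely many walls, of two kinds:
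\begin{itemize}
\item \emph{Hyperbolic.} Two boundary arcs of a curve cross, and the curve obtained by smoothing the crossing is created or destroyed. For some skein triple and some $w\in\Q$, the sum changes by $w(K^+-K^-)$ in Euler characteristic $\chi$, and by $-wK^0$ in Euler characteristic $\chi-1$.
\item \emph{Elliptic.} A curve is created or destroyed as one boundary circle contracts to a point. Near the wall this circle is an unknot, split from any remaining circles.
\end{itemize}
To have the same sign at all hyperbolic walls, we use the anti-holomorphic orientation convention of Parker \cite{Parker}. The papers \cite{SOB,bare} are written for Calabi--Yau $X$ and Maslov zero $L$, where the expected dimension vanishes without constraints. The results of \cite{SZ} are formulated in the same construction with constraints added and cut out transversely, as in \cite[Sec.~6.3]{bare}. We take this analytic framework as given, and do not claim to simplify it.

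\vspace{2mm}

We turn to Welschinger's weights. Let $M$ be an oriented rational homology 3-sphere, and put $N=|H_1(M;\Z)|$. A link $K=K_1\cup\dots\cup K_n$ in $M$ has linking numbers $\ell_{ij}\in\frac1N\Z$. Set
\[
\Link(K)=\sum_T\ \prod_{\{i,j\}\in T}\ell_{ij}\ \in\ \Z[1/N],
\]
where $T$ runs over the trees with vertex set $\{1,\dots,n\}$, and the product is over edges. Thus $\Link(K)=1$ for a knot. When $L$ is a rational homology sphere, Welschinger's invariant is
\[
W_{X,L,\mathbf d}=\sum_{u\in\mathcal M^{disk}}|u|\cdot\Link(\partial u).
\]
(In \cite{W}, Maslov zero disks are excluded, and the disks need no perturbation.)

The Conway polynomial of a link in $M$ is $\nabla(K)=z\nabla_{BL}(K;s,\dots,s)\in\Q[[z]]$, where $\nabla_{BL}$ is the potential function of Boyer and Lines \cite{BL}, and $z=s-s^{-1}$. We put $t=s^2$ and expand at $s=1$, so $t-1=z+O(z^2)$. We need only three basic properties from \cite{BL}. First, $\nabla$ satisfies \eqref{skein}, and so defines a map $\widehat{\Co}(M)\to\Q((z))$. Second, $\nabla(K)=1+O(z)$ for a knot. Third, $\nabla$ is a normalization of the Alexander polynomial.

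Explicitly, the last property says the following for $n\ge2$. Let $E$ be the exterior of $K$, and let $\varphi\colon\pi_1(E)\to\frac1N\Z$ be the total linking number with $K$. Present $\pi_1(E)$ by a finite 2-complex homotopy equivalent to $E$, with a meridian $x$ among the generators. Evaluate the matrix of Fox derivatives at $g\mapsto t^{\varphi(g)}$, and delete the column of $x$. The resulting matrix $A(t)$ is square since $\chi(E)=0$, and\footnote{Property (I) of \cite{BL} is phrased using the greatest common divisor $\Delta$ of the maximal minors over $\Z[H_1(E)/\mathrm{torsion}]$. The translation is standard. By Fox's identity $\sum_g(\partial r/\partial g)(g-1)=0$, the signed minors are proportional to the elements $g-1$, which have no common factor when $n\ge2$. So the minor omitting $x$ is $(x-1)\Delta$, up to a unit. Of the constant $\pm N^{-1}$, we use only that it lies in $\Z[1/N]$.}
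\begin{equation}\label{alexander}
\nabla(K)=\pm N^{-1}\,t^{b}\det A(t)\qquad\text{for some }b\in\Q.
\end{equation}

The next lemma replaces the vanishing of $\nabla$ on split links. Divisibility is meant in $\Z[1/N]$.

\begin{lemma}\label{vanishing}
If $K$ has $n\ge2$ components, then $\nabla(K)=c(K)z^{n-1}+O(z^n)$ for some $c(K)\in\Z[1/N]$. Any prime $p\nmid N$ which divides $\ell_{12},\dots,\ell_{1n}$ also divides $c(K)$.
\end{lemma}

\begin{proof}
Let $x_i,y_i$ be a meridian and a longitude of $K_i$. View $E$ as a cobordism from its first $n-1$ boundary tori to the last. It is connected and both ends are nonempty, so it can be built with only 1- and 2-handles \cite[Prop.~4.2.13]{GS}. This gives a presentation with $x_i,y_i$ among the generators and $[x_i,y_i]$ among the relators, for all $i<n$. Take $x=x_1$. The row of Fox derivatives of $[x_i,y_i]$ is
\[
(t-1)\,y_i-(t^{\varphi(y_i)}-1)\,x_i\ =\ z\,\bigl(y_i-\varphi(y_i)x_i\bigr)+O(z^2).
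\]
Divide these $n-1$ rows of $A(t)$ by $z$, and then set $z=0$. We get a matrix $B$ over $\Z[1/N]$, and \eqref{alexander} gives the first claim with $c(K)=\pm N^{-1}\det B$.

The other rows of $B$ are the abelianized relators. So modulo $p$, the matrix $B$ presents the quotient of $H_1(E;\F_p)$ by $n$ elements: $x_1$, and $y_i-\varphi(y_i)x_i$ for $i<n$. As $M$ is an $\F_p$-homology sphere, $H_1(E;\F_p)$ has basis $x_1,\dots,x_n$, with coordinates given by linking numbers. But one of our $n$ elements is zero:
\[
y_1-\varphi(y_1)x_1=\sum_{j>1}\ell_{1j}(x_j-x_1)\equiv0\pmod p.
\]
Hence the quotient is nonzero, and $p$ divides $\det B$.
\end{proof}

\begin{lemma}\label{first}
Every $n$-component link in $M$ satisfies $\nabla(K)=\Link(K)z^{n-1}+O(z^n)$.
\end{lemma}

\begin{proof}
We induct on $n$, starting from the normalization for knots. Let $n\ge2$, and consider a skein triple at a crossing of $K_1$ with another component $K_j$. Passing from $K^-$ to $K^+$ raises $\ell_{1j}$ by one and fixes the other linking numbers. So $\Link(K^+)-\Link(K^-)$ is a sum over the trees containing the edge $\{1,j\}$, with the factor $\ell_{1j}$ omitted. In $K^0$ the two components merge into one, whose linking number with any other $K_i$ is $\ell_{1i}+\ell_{ji}$. Contracting the edge therefore gives the first equality in
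\[
\Link(K^+)-\Link(K^-)=\Link(K^0)=c(K^+)-c(K^-),
\]
and \eqref{skein} and induction give the second. Thus such crossing changes preserve $c-\Link$.

Fix a prime $p\nmid N$. These crossing changes can add arbitrary integers to $\ell_{12},\dots,\ell_{1n}$, so they can make all of them divisible by $p$. Then $p$ divides $c$ by Lemma \ref{vanishing}, and $p$ divides $\Link$ because every tree has an edge at the vertex $1$. So $c(K)-\Link(K)$ is divisible by infinitely many primes, and must be zero.
\end{proof}

\begin{remark}
The induction is the one used for $S^3$ in \cite[Lemma 1]{SZ}, and the contraction identity is Welschinger's \cite[Lemma 2.3]{W}. Reading leading terms of the Alexander polynomial from the relators $[x_i,y_i]$ is also an old idea; see Traldi \cite{Traldi}, who builds on Milnor's presentation \cite{Milnor}. Turaev \cite{Turaev} and Truman \cite{Truman} give related formulas for torsions, including with finite coefficients. What we add is to end the induction at a link whose first component is only algebraically unlinked modulo $p$.
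\end{remark}

We can now prove the main results of Shende and Zhang \cite[Thm.~6, Cor.~7]{SZ}. For invariance we argue directly in the Conway skein; the treatment of elliptic walls is theirs and Welschinger's.

\begin{theorem}\label{invariance}
For any $X$, $L$ and $\mathbf d$ as above, the count
\[
Y_{X,L,\mathbf d}=\sum_{u\in\mathcal M^{open}}|u|\cdot z^{-\chi(u)}\cdot[\partial u]\ \in\ \widehat{\Co}(L)
\]
is well defined. It does not depend on $J$, on the perturbation, or on the cycles representing the constraints.
\end{theorem}

\begin{proof}
Join two choices by a generic path, and let $R$ exceed every Euler characteristic occurring along it. Modulo any power of $z$, the sum $z^RY_{X,L,\mathbf d}$ is finite and meets finitely many walls. It suffices to show that none of them changes it.

The three curves at a hyperbolic wall have the same closed components, so all or none of them are open. The change is therefore a multiple of $[K^+]-[K^-]-z[K^0]=0$.

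At an elliptic wall, suppose the contracting circle carries $r$ marked points. We count the parameters of the limit relative to \eqref{dimension}. The path adds one. The interior point which replaces the circle adds two, and requiring it to map to $L$ removes three. The $r$ marked points keep their constraints but can no longer move along a circle, which removes $r$. The expected dimension is $1+2-3-r=-r$, so $r=0$. Since $m\ge1$, the curve has another boundary circle. Its boundary thus has the form $K\sqcup\bigcirc$ with $K$ nonempty, and its contribution vanishes by \eqref{split}.
\end{proof}

\begin{corollary}\label{comparison}
If $L$ is a rational homology sphere, then $\nabla(Y_{X,L,\mathbf d})=W_{X,L,\mathbf d}\,z^{-1}+O(1)$.
\end{corollary}

\begin{proof}
Let the components of an open curve $u$ have genera $g_\alpha$ and $h_\alpha\ge1$ boundary circles. By Lemma \ref{first},
\[
z^{-\chi(u)}\nabla(\partial u)=z^{2e-1}\bigl(\Link(\partial u)+O(z)\bigr),\qquad e=\sum_\alpha(g_\alpha+h_\alpha-1).
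\]
Here $e=0$ if $u$ is a union of disks, and $e\ge1$ otherwise. Multiply by $|u|$ and sum.
\end{proof}

We end by recovering the relation to the HOMFLYPT count given in \cite{SZ}. Suppose we have a 4-chain $V$ with $\partial V=2L$, and a compatible vector field on $L$ to frame the boundaries. Let $Z_{X,L,\mathbf d}$ be the sum of $|u|\,z^{-\chi(u)}a^{u\cdot V}[\partial u]$ over all curves, open or not. The wall crossings of \cite{SOB} change it by multiples of three relations: the relation \eqref{skein}, the relation $z[K\sqcup\bigcirc]=(a-a^{-1})[K]$, and the rule that a positive curl contributes a factor $a$. The dimension count in Theorem \ref{invariance} shows that the second is needed only for nonempty $K$. So $Z_{X,L,\mathbf d}$ is invariant in the completed HOMFLYPT skein of nonempty links, which is \cite[Thm.~5]{SZ}. By \eqref{split}, setting $a=1$ maps this module to $\widehat{\Co}(L)$.

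Let $W_{X,L}$, $Y_{X,L}$, $Z_{X,L}$ be the generating series over $\mathbf d$, exponential in the constraints, and let $Z_X$ be the corresponding series for closed curves. Every curve is uniquely the union of an open curve and a possibly empty closed one. We perturb the two parts independently, as is implicit in \cite{SZ}. Then weights multiply and Euler characteristics add, so $Z_{X,L}|_{a=1}=Y_{X,L}\cdot Z_X$. For a rational homology sphere $L$, Corollary \ref{comparison} becomes
\[
\frac{\nabla(Z_{X,L}|_{a=1})}{Z_X}=W_{X,L}\,z^{-1}+O(1).
\]

\begin{thebibliography}{99}

\bibitem{BL} S.~Boyer and D.~Lines, \emph{Conway potential functions for links in $\Q$-homology 3-spheres}, Proc. Edinburgh Math. Soc. \textbf{35} (1992), 53--69.

\bibitem{Buryak} A.~Yu.~Buryak, \emph{First non-zero terms for the Taylor expansion at 1 of the Conway potential function}, Moscow Univ. Math. Bull. \textbf{66} (2011), 41--43.

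\bibitem{Chen} X.~Chen, \emph{Solomon--Tukachinsky's versus Welschinger's open Gromov--Witten invariants of symplectic six-folds}, Int. Math. Res. Not. (2022).

\bibitem{SOB} T.~Ekholm and V.~Shende, \emph{Skeins on branes}, arXiv:1901.08027.

\bibitem{ghost} T.~Ekholm and V.~Shende, \emph{Ghost bubble censorship}, arXiv:2212.05835.

\bibitem{bare} T.~Ekholm and V.~Shende, \emph{Counting bare curves}, arXiv:2406.00890.

\bibitem{GS} R.~Gompf and A.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Hartley} R.~Hartley, \emph{The Conway potential function for links}, Comment. Math. Helv. \textbf{58} (1983), 365--378.

\bibitem{Hosokawa} F.~Hosokawa, \emph{On $\nabla$-polynomials of links}, Osaka Math. J. \textbf{10} (1958), 273--282.

\bibitem{Hoste} J.~Hoste, \emph{The first coefficient of the Conway polynomial}, Proc. Amer. Math. Soc. \textbf{95} (1985), 299--302.

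\bibitem{Milnor} J.~Milnor, \emph{Isotopy of links}, in Algebraic geometry and topology, Princeton Univ. Press, 1957, 280--306.

\bibitem{Parker} B.~Parker, \emph{Orientations for skein-valued curve counting}, arXiv:2610.41233.

\bibitem{SZ} V.~Shende and W.~Zhang, \emph{Welschinger invariants and the Conway polynomial}, arXiv:2609.26584.

\bibitem{Traldi} L.~Traldi, \emph{Milnor's invariants and the completions of link modules}, Trans. Amer. Math. Soc. \textbf{284} (1984), 401--424.

\bibitem{Truman} C.~Truman, \emph{Turaev torsion and cohomology determinants for 3-manifolds with boundary}, arXiv:math/0611210.

\bibitem{Turaev} V.~Turaev, \emph{Torsions of 3-dimensional manifolds}, Progr. Math. 208, Birkh\"auser, 2002.

\bibitem{W} J.-Y.~Welschinger, \emph{Open Gromov--Witten invariants in dimension six}, arXiv:1201.3518.

\end{thebibliography}

\end{document}
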